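\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{conrem}[theorem]{Concluding Remarks}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\dG}{{\mathfrak d}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Isom}{\operatorname{Isom}}

\title[Actions of Polish groups in negative curvature]{Automatic continuity
for actions of Polish groups in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Shelah \cite{Sh03} showed that no countable structure has an uncountable free
group as its automorphism group. Behind this lies a phenomenon going back to
Dudley \cite{Du61}: a complete group topology is forced to respect the word
length. It is natural to ask which other geometries have this effect. Slutsky
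\cite{Sl13} treated free products, and Bogopolski and Corson \cite{BC22}
treated acylindrically hyperbolic groups; see \cite{CC19,CCK26} for further
discrete targets. In the first two of these works, long segments have finite
stabilizers. When stabilizers are large, the basic question is whether $C$ must
be open in every splitting $G=A*_CB$. Alperin \cite{Al82} proved this for
locally compact $G$. Rosendal \cite{Ro11} proved it for completely metrizable
$G$ in which the elements generating a finite or non-discrete subgroup are
somewhere dense.

Our main result needs no hypothesis on stabilizers, and none on the topology
beyond completeness. In a Gromov hyperbolic space, the \emph{contracting}
isometries are the loxodromic ones. In a proper CAT(0) space, they are those of
rank one \cite{BF09,ACT15}. Two of them are \emph{dissimilar} if translates of
their axes stay close only for a bounded time. See Notation \ref{nota} for the
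exact definitions.

\begin{theorem}
\label{main}
Let a completely metrizable group $G$ act by isometries on a geodesic metric
space, with no continuity assumed. If $G$ has two dissimilar contracting
elements, then some neighbourhood of the identity has bounded orbits.
\end{theorem}

Together with a second argument, special to trees, this answers the question on
splittings apart from one narrow configuration, which we leave open.

\begin{theorem}
\label{split}
Let $G$ be a completely metrizable group.
\begin{enumerate}
\item If $G$ is an HNN extension, and both associated subgroups are proper in
the base group, then they are open.
\item If $G=A*_CB$ with $A\ne C\ne B$, then $C$ is open, except possibly when
the actions of $A$ on $A/C$ and of $B$ on $B/C$ are both $2$--transitive and
every element of $A$ and of $B$ fixes a point in the respective action.
\item In (2), the subgroup $C$ is open in each of the following cases: it has
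finite index in $A$; it lies in a proper normal subgroup of $A$; its cardinality
is smaller than that of $G$; it is analytic and $G$ is Polish.
\end{enumerate}
\end{theorem}

The case $C=\{e\}$ already contains Shelah's theorem. For proper spaces we
obtain continuity in the usual sense.

\begin{theorem}
\label{lc}
Let $G$ be a completely metrizable group, $X$ a proper geodesic space,
$\varphi:G\to\Isom(X)$ any homomorphism, and $L$ the closure of $\varphi(G)$.
\begin{enumerate}
\item If $G$ has two dissimilar contracting elements, then $G\to L/W$ is
continuous for some compact normal subgroup $W$ of $L$.
\item If $X$ is hyperbolic and $G$ has two independent loxodromic elements, then
for some compact normal subgroup $W$ of $L$, either $G\to L/W$ is continuous, or
$L/W$ is the group of all, or of all orientation preserving, isometries of a rank
one symmetric space of non-compact type.
\end{enumerate}
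\end{theorem}

For instance, every homomorphism with dense image from a Polish group to
$\mathrm{PSL}_2(\mathbb Q_p)$, or to the automorphism group of a regular tree of
finite valency at least $3$, is continuous. Neither the hypothesis of Theorem
\ref{main} nor the exception in Theorem \ref{lc}(2) can be dropped; see the
concluding remarks.

The argument has two halves. Proposition \ref{complete} derives from
completeness a restriction on the continuous self-maps of $G$, by the method of
nested equations of Dudley and Shelah. Propositions \ref{word} and
\ref{treeword}, which are the new point, exhibit group words violating this
restriction. Propositions \ref{facts} and \ref{small} supply the geometry.

\begin{notation}
\label{nota}
\begin{enumerate}
\item Throughout, $G$ is a completely metrizable group with identity $e$, acting
by isometries on a geodesic space $(X,d)$ with base point $o$. Put $|g|=d(o,go)$
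and $\tau(g)=\lim_n|g^n|/n$. Then $d(p,gp)\ge\tau(g)$ for all $p\in X$. The
action is \emph{locally bounded} if $|\cdot|$ is bounded on a neighbourhood of
$e$.
\item A map $f:G\to G$ is \emph{proper} if $|f(x)|\to\infty$ as $|x|\to\infty$.
\item For $Y\subseteq X$, let $N_r(Y)$ be the closed $r$--neighbourhood of $Y$. A
\emph{projection} of $p$ on $Y$ is a point of $Y$ nearest to $p$. We write
$\pi_Y(p)$ for the set of these, and $\pi_Y(Z)=\bigcup_{p\in Z}\pi_Y(p)$.
\item Let $\kappa>0$. The set $Y$ is \emph{$\kappa$--contracting} if every point
has a projection on $Y$ and the following holds: whenever $p'\in\pi_Y(p)$,
$q'\in\pi_Y(q)$ and $d(p',q')\ge\kappa$, every geodesic from $p$ to $q$ passes
within $\kappa$ of $p'$ and of $q'$.
\item Let $O_g=\{g^ko:k\in\mathbb Z\}$. If $\tau(g)>0$, then $k\mapsto g^ko$ is a
quasi-isometric embedding, so projections on $O_g$ exist. Such a $g$ is
\emph{contracting} if $O_g$ is $\kappa$--contracting for some $\kappa$.
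\item Contracting elements $g,h$ are \emph{independent} if
$N_r(O_g)\cap N_r(O_h)$ is bounded for every $r$. They are \emph{dissimilar} if
\[\sup_{x\in G}\ \diam\bigl(N_r(O_g)\cap N_r(xO_h)\bigr)<\infty
\qquad\mbox{for every }r.\]
Both relations are symmetric, and dissimilar elements are independent.
\end{enumerate}
\end{notation}

\begin{proposition}
\label{complete}
There are a neighbourhood $V$ of $e$ and a number $R$ such that every continuous
proper map $f:G\to G$ with $f(e)\in V$ satisfies $|f(x)|<R$ for some $x\in G$.
\end{proposition}

\begin{proof}
Suppose not, and let $\dG$ be a complete compatible metric on $G$. We choose
continuous proper maps $f_n$ by induction on $n$. For $m\le n$ write
$F_{m,n}=f_m\circ\dots\circ f_{n-1}$, with $F_{n,n}$ the identity.

Given $f_0,\dots,f_{n-1}$, the maps $F_{m,n}$ are continuous and proper. So there
are a number $R_n$ and a neighbourhood $V_n$ of $e$ such that
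\begin{enumerate}
\item[$(*)_1$] $|x|\ge R_n$ implies $|F_{0,n}(x)|>n$,
\item[$(*)_2$] $x\in V_n$ and $m\le n$ imply
$\dG(F_{m,n}(x),F_{m,n}(e))<2^{-n}$.
\end{enumerate}
By our supposition there is a continuous proper $f_n$ with $f_n(e)\in V_n$ and
$|f_n(x)|\ge R_n$ for all $x$.

By $(*)_2$, the limit $b_m=\lim_nF_{m,n}(e)$ exists for each $m$. By continuity,
$b_m=f_m(b_{m+1})$. Hence $b_0=F_{0,n}(f_n(b_{n+1}))$, and $(*)_1$ gives
$|b_0|>n$ for every $n$. This is absurd.
\end{proof}

The following facts are familiar, and we prove them for completeness. Part (4) is
a form of Behrstock's inequality \cite{Be06}.

\begin{proposition}
\label{facts}
Let $Y,Z$ be $\kappa$--contracting, $p'\in\pi_Y(p)$ and $q'\in\pi_Y(q)$.
\begin{enumerate}
\item We have $d(p',q')\le d(p,q)+2\kappa$. If $d(p',q')\ge\kappa$, then
\[d(p,q)\ge d(p,Y)+d(q,Y)-2\kappa.\]
\item For $r\ge\kappa$, a geodesic with ends in $N_r(Y)$ lies in $N_{5r}(Y)$.
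\item $\diam\pi_Y(Z)\le\max\{\kappa,\diam(Y\cap N_{6\kappa}(Z))\}$.
\item Either $\pi_Y(p)\subseteq N_{3\kappa}(\pi_Y(Z))$ or
$\pi_Z(p)\subseteq N_{3\kappa}(\pi_Z(Y))$.
\item Conjugates of contracting elements are contracting. A dissimilar pair
remains dissimilar when either member is conjugated.
\item If $g,y$ are independent, then for large $k$ the element $g^kyg^{-k}$ is
independent of both $y$ and $g$.
\item If $a,y$ are contracting and not dissimilar, there is $r$ such that for
every $m$ some $x\in G$ satisfies $\{y^ko:|k|\le m\}\subseteq N_r(xO_a)$.
Consequently, every contracting element is dissimilar to at least one member of
any dissimilar pair.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $d(p',q')\ge\kappa$, a geodesic from $p$ to $q$ contains points within
$\kappa$ of $p'$ and of $q'$, and both inequalities follow. Otherwise the first
inequality is trivial.

(2) Let $w$ lie on the geodesic, with $d(w,Y)>2r$. Take the maximal subsegment
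containing $w$ on which the distance to $Y$ is at least $2r$. Its ends are at
distance $2r$ from $Y$. It misses $N_\kappa(Y)$, so the projections of its ends
are less than $\kappa$ apart. Its length is thus less than $5r$, and
$d(w,Y)\le 2r+5r/2$.

(3) Let $p,q\in Z$ and $d(p',q')\ge\kappa$. A geodesic from $p$ to $q$ lies in
$N_{5\kappa}(Z)$ by (2). Hence $p',q'\in N_{6\kappa}(Z)$.

(4) Suppose some $z\in\pi_Z(p)$ is not in $N_{3\kappa}(\pi_Z(Y))$. A geodesic
from $p$ to $p'$ then contains a point $w$ within $\kappa$ of $z$. Since
$p'\in\pi_Y(w)$, part (1) puts $p'$ within $3\kappa$ of $\pi_Y(z)$.

(5) The sets $O_{xgx^{-1}}$ and $xO_g$ are at finite Hausdorff distance. So it
suffices to show that if $Y'$ is at Hausdorff distance less than $\rho$ from $Y$,
then any $p''\in\pi_{Y'}(p)$ is at bounded distance from $p'$. Take $w\in Y$
within $\rho$ of $p''$. Then $d(p,w)\le d(p,p')+2\rho$. If $d(p',w)\ge\kappa$, a
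geodesic from $p$ to $w$ passes within $\kappa$ of $p'$, so
$d(p,w)\ge d(p,p')+d(p',w)-2\kappa$. In all cases
$d(p',p'')\le3\rho+2\kappa$.

(6) Let $O_g$ and $O_y$ be $\kappa$--contracting. By (3), $\pi_{O_g}(O_y)$ is
bounded. So for large $k$ it is at distance at least $\kappa$ from
$\pi_{O_g}(g^kO_y)$. By (1), $O_y\cap N_r(g^kO_y)$ lies in the bounded set
$O_y\cap N_{r+2\kappa}(O_g)$. Independence from $g$ holds because $g^kO_g=O_g$.

(7) For some $r_0$ there are translates $xO_a$ and points
$y^io,y^jo\in N_{r_0}(xO_a)$ with $j-i$ arbitrarily large. By (2), a geodesic
between these points stays uniformly close to both $xO_a$ and $O_y$. As
$k\mapsto y^ko$ is a quasi-isometric embedding, this geodesic passes uniformly
close to each $y^ko$ with $i\le k\le j$. Translating by a power of $y$ gives the
first assertion. If it holds for both $a$ and $b$, then, for a fixed $r$, the
$r$--neighbourhoods of suitable translates of $O_a$ and $O_b$ both contain $o$
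and $y^mo$. So $a,b$ are not dissimilar.
\end{proof}

The next proof is a ping-pong argument along a chain of contracting sets, of the
kind used in \cite{BF09,BBF15}.

\begin{proposition}
\label{small}
Assume that $G$ has two independent contracting elements and that the action is
not locally bounded. Then every neighbourhood of $e$ contains contracting
elements $y$ with $\tau(y)$ arbitrarily large.
\end{proposition}

\begin{proof}
By Proposition \ref{facts}(6) there are three pairwise independent contracting
elements $s_1,s_2,s_3$. Let their orbits $O_{s_i}$ be $\kappa$--contracting. By
Proposition \ref{facts}(3),(4) there is $\theta\ge\kappa$ such that, for each
$p\in X$, we have $\pi_{O_{s_i}}(p)\subseteq N_\theta(o)$ for at least two values
of $i$. Fix $n$ with $n\tau(s_i)\ge11\theta$ for all $i$.

Let $|x|>8\theta$. Choose $i$ so that both $xo$ and $x^{-1}o$ have all their
projections on $Z=O_{s_i}$ in $N_\theta(o)$. Put
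\[t=s_i^n,\qquad y=xtx^{-1}t^{-1}.\]
Only three elements $t$ can occur, so $y\to e$ as $x\to e$. It therefore suffices
to show that $y$ is contracting and $\tau(y)\ge2|x|-10\theta$.

\begin{enumerate}
\item[$(*)_1$] $\pi_Z(x^{\pm1}Z)\subseteq N_{2\theta}(o)$, and
$D:=d(Z,xZ)\ge|x|-3\theta$.
\end{enumerate}
[Suppose some $q\in xZ$ has a projection on $Z$ outside $N_{2\theta}(o)$. A
geodesic from $xo$ to $q$ then passes within $\theta+\kappa$ of $o$, and it lies
in $N_{5\kappa}(xZ)$. So $d(o,xZ)\le7\theta$. But
$d(o,xZ)=d(x^{-1}o,Z)\ge|x|-\theta>7\theta$. The same argument applies to
$x^{-1}$. Finally, for $q\in xZ$ we get
$d(q,Z)\ge d(q,o)-2\theta\ge|x|-3\theta$.]

For $j\in\mathbb Z$ let $Z_{2j}=y^jZ$ and $Z_{2j+1}=y^jxZ$. Thus
\[Z_{-1}=txZ,\qquad Z_0=Z,\qquad Z_1=xZ,\qquad Z_2=xtx^{-1}Z.\]
Put $\alpha_0=to$, $\beta_0=o$, $\alpha_1=xo$, $\beta_1=xto$, and extend these to
all indices by $\alpha_{l+2}=y\alpha_l$ and $\beta_{l+2}=y\beta_l$. By $(*)_1$,
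for every $l$ we have
\[\pi_{Z_l}(Z_{l-1})\subseteq N_{2\theta}(\alpha_l),\qquad
\pi_{Z_l}(Z_{l+1})\subseteq N_{2\theta}(\beta_l).\]
Also $d(Z_l,Z_{l+1})=D$ and $d(\alpha_l,\beta_l)=|t|\ge11\theta$.

Say that $p$ is \emph{before} $Z_l$ if
$\pi_{Z_l}(p)\subseteq N_{5\theta}(\alpha_l)$, and \emph{after} $Z_l$ if
$\pi_{Z_l}(p)\subseteq N_{5\theta}(\beta_l)$. No point is both. By Proposition
\ref{facts}(4), every point is after $Z_l$ or before $Z_{l+1}$. By induction,
the points of $Z_k$ are before $Z_l$ for $l>k$ and after $Z_l$ for $l<k$.
Moreover:
\begin{enumerate}
\item[$(*)_2$] If $p$ is before $Z_l$ and $q$ is after $Z_l$, then every geodesic
from $p$ to $q$ passes within $6\theta$ of $\alpha_l$, and
$d(p,q)\ge d(p,Z_l)+d(q,Z_l)-2\kappa$.
\end{enumerate}
[The projections of $p$ and $q$ on $Z_l$ are at least $\theta\ge\kappa$ apart.]

Hence $d(o,Z_{l+1})\ge d(o,Z_l)+D-2\kappa$ for $l\ge1$, while $d(o,Z_1)\ge D$.
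Since $y^jo\in Z_{2j}$, we obtain
$\tau(y)\ge2(D-2\kappa)\ge2|x|-10\theta>0$.

Choose $E$ with $d(\alpha_l,y^{\lfloor l/2\rfloor}o)+6\theta\le E$ for all $l$.
\begin{enumerate}
\item[$(*)_3$] There is an integer $c\ge1$ such that, whenever
$y^jo\in\pi_{O_y}(p)$, the point $p$ is before $Z_l$ for $l\ge2j+c$ and after
$Z_l$ for $l\le2j-c$.
\end{enumerate}
[Suppose that $l>2j$ and $p$ is after $Z_l$, or that $l<2j$ and $p$ is before
$Z_l$. By $(*)_2$, a geodesic from $p$ to $y^jo$ contains a point $w$ within $E$
of $y^{\lfloor l/2\rfloor}o$. As $y^jo\in\pi_{O_y}(w)$, also $d(w,y^jo)\le E$.
Thus $|j-\lfloor l/2\rfloor|\le2E/\tau(y)$. Now use again that every point is
after $Z_l$ or before $Z_{l+1}$.]

Let $p,q$ have projections $y^jo,y^ko$ on $O_y$, with $k\ge j+c$. By $(*)_3$,
the point $p$ is before, and $q$ is after, both $Z_{2j+c}$ and $Z_{2k-c}$. By
$(*)_2$, every geodesic from $p$ to $q$ passes within $E+c|y|$ of $y^jo$ and of
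$y^ko$. So $O_y$ is $(E+c|y|)$--contracting.
\end{proof}

\begin{proposition}
\label{word}
Assume that $G$ has two dissimilar contracting elements and that the action is
not locally bounded. Then for every neighbourhood $V$ of $e$ and every $R$ there
is a continuous proper $f:G\to G$ with $f(e)\in V$ and $|f(x)|\ge R$ for all $x$.
\end{proposition}

\begin{proof}
By Proposition \ref{small}, take a contracting $y\in V$ with $\tau(y)\ge R$. Our
map will take its values among the conjugates of $y$. The task is to make it
proper.

By Proposition \ref{facts}(7), some contracting $g$ is dissimilar to $y$. By
Proposition \ref{facts}(5),(6), some conjugate $h$ of $y$ is independent of $y$,
and $h$ is dissimilar to $g$. Let $O_y,O_g,O_h$ be $\kappa$--contracting. By
Proposition \ref{facts}(3), there is $\theta\ge\kappa$ which bounds the diameter
of each of the following sets:
\begin{itemize}
\item the projection of $O_y$ on $O_h$;
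\item the projection of any translate of $O_y$ or $O_h$ on any translate of
$O_g$;
\item the projection of any translate of $O_g$ on any translate of $O_h$.
\end{itemize}
Fix $n$ with $n\tau(g)\ge6\theta$ and $n\tau(h)\ge6\theta$, and consider the word
\[v(x)=x\,g^n\,x^{-1}\,h^n\,x.\]
We shall prove
\begin{enumerate}
\item[$(*)_1$] $d(v(x)o,O_y)\ge|x|-8\theta$ for every $x\in G$.
\end{enumerate}
Fix $x$, and put
\[t=xg^nx^{-1},\qquad Y=xO_g,\qquad Z=tO_h,\qquad p=v(x)o=th^nxo.\]
Note that $tY=Y$, $txo\in Y$, $to\in Z$ and $d(p,Z)=d(xo,O_h)$.

\begin{enumerate}
\item[$(*)_2$] $\pi_Y(p)\subseteq N_{3\kappa}(\pi_Y(Z))$, and
$d(p,Y)\ge d(xo,O_h)-2\kappa$.
\end{enumerate}
[Let $z\in\pi_Z(txo)$, so that $z\in\pi_Z(Y)$. The element $th^nt^{-1}$ preserves
$Z$ and sends $txo$ to $p$. It therefore sends $z$ to some $z'\in\pi_Z(p)$, and
$d(z,z')\ge n\tau(h)\ge6\theta$. So $z'$ is at distance at least $5\theta$ from
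$\pi_Z(Y)$. The first assertion now follows from Proposition \ref{facts}(4). The
second follows from Proposition \ref{facts}(1), applied to the projections on $Z$
of $p$ and of an arbitrary point of $Y$.]

\begin{enumerate}
\item[$(*)_3$] $d(p,O_y)\ge d(O_y,Y)+d(xo,O_h)-4\kappa$.
\end{enumerate}
[Let $o'\in\pi_Y(o)$. Then $to'\in\pi_Y(to)\subseteq\pi_Y(Z)$, and
$d(o',to')\ge n\tau(g)\ge6\theta$. By $(*)_2$, the projections of $p$ on $Y$ are
within $4\theta$ of $to'$. The projections on $Y$ of any $q\in O_y$ are within
$\theta$ of $o'$. So the projections of $p$ and $q$ are at least $\kappa$ apart,
and $d(p,q)\ge d(q,Y)+d(p,Y)-2\kappa$. Now apply the second part of $(*)_2$.]

\begin{enumerate}
\item[$(*)_4$] $|x|\le d(O_y,Y)+d(xo,O_h)+2\theta+2\kappa$.
\end{enumerate}
[The sets $\pi_{O_h}(O_y)$ and $\pi_{O_h}(Y)$ have diameter at most $\theta$. By
Proposition \ref{facts}(1), the distance between them is at most
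$d(O_y,Y)+2\kappa$. The first contains $o$, and the second contains the
projections of $xo$.]

Together, $(*)_3$ and $(*)_4$ give $(*)_1$. Now define
\[u(x)=v(x)v(e)^{-1},\qquad f(x)=u(x)^{-1}\,y\,u(x).\]
The map $f$ is continuous, $f(e)=y\in V$, and $|f(x)|\ge\tau(y)\ge R$ for all
$x$. Choose $m$ with $m\tau(y)\ge\kappa$, and let $w=u(x)o$. If $w'$ is a
projection of $w$ on $O_y$, then $y^mw'$ is a projection of $y^mw$, and
$d(w',y^mw')\ge\kappa$. By Proposition \ref{facts}(1) and $(*)_1$,
\[m|f(x)|\ge d(w,y^mw)\ge2d(w,O_y)-2\kappa
\ge2\bigl(|x|-8\theta-|v(e)|\bigr)-2\kappa.\]
So $f$ is proper.
\end{proof}

On a tree there is another word, which uses the fact that distances are
integers. For the basic theory of trees we refer to \cite{Se80}.

\begin{proposition}
\label{treeword}
Let $X$ be a simplicial tree, $o$ a vertex, and let $G$ act without inversions.
Assume that some $a\in G$ has a non-empty bounded fixed set, and that the action
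is not locally bounded. Then the conclusion of Proposition \ref{word} holds.
\end{proposition}

\begin{proof}
Let $F\subseteq N_\rho(o)$ be the fixed tree of $a$. Given $V$ and $R$, take
$b\in V$ such that the integer $N=|b|$ is positive and at least $R+2\rho$. Put
\[u(x)=a^{-1}\cdot xax^{-1},\qquad f(x)=b\,u(x)^N.\]
Then $f$ is continuous and $f(e)=b$.

The two factors of $u(x)$ have fixed trees $F$ and $xF$. Let $\ell=d(F,xF)$. This
is an integer, and $\ell\ge|x|-2\rho$. If $\ell=0$, then $u(x)$ fixes a point of
$F$. If $\ell>0$, then $u(x)$ is hyperbolic with translation length $2\ell$, and
its axis contains the bridge from $F$ to $xF$. In both cases $u(x)^N$ moves some
point of $F$ by exactly $2N\ell$. So $|u(x)^N|$ differs from $2N\ell$ by at most
$2\rho$, and
\[|f(x)|\ge N\,|2\ell-1|-2\rho.\]
The right side is at least $R$, and it tends to infinity with $|x|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
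If the action were not locally bounded, Proposition \ref{word} would contradict
Proposition \ref{complete}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Let $X$ be the Bass--Serre tree. The action is transitive on edges and has no
inversions. Its contracting elements are the hyperbolic ones. Two of these are
dissimilar as soon as translates of their axes share only segments of bounded
length.

\begin{enumerate}
\item[$(*)$] If the action is locally bounded, then the edge stabilizers are
open.
\end{enumerate}
[Let $|\cdot|\le R$ on a neighbourhood $V$ of $e$, with $R$ an integer. Any edge
$\varepsilon$ lies on the axis of a hyperbolic element. So there are
$g_+,g_-\in G$ such that $g_+o$ and $g_-o$ lie on opposite sides of
$\varepsilon$, at distance more than $R$ from it. For $x$ close to $e$, the
elements $x^{R+1}$ and $g_\pm^{-1}xg_\pm$ lie in $V$. Then $\tau(x)<1$, so $x$ is
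elliptic. Hence $x$ fixes the midpoint of each segment $[g_\pm o,xg_\pm o]$. These
segments have length at most $R$, so the two midpoints lie on opposite sides of
$\varepsilon$. Thus $x$ fixes $\varepsilon$.]

(1) Let $A$ be the base group, $t$ the stable letter, and $tCt^{-1}=C'$ the
relation between the associated subgroups. Take $a\in A\setminus C$ and
$a'\in A\setminus C'$. The edges carry a $G$--invariant orientation. Along the
axis of $t$ all edges point the same way, while along the axis of $tat^{-1}a'$
the orientations alternate. So these two elements are dissimilar, and Theorem
\ref{main} and $(*)$ apply.

(2) Suppose that $A$ is not $2$--transitive on $A/C$; this is the double coset
condition of Fujiwara \cite{Fu00}. Take $a_1,a_2\in A\setminus C$ with
$Ca_1C\ne Ca_2C$, and take $b\in B\setminus C$. At each vertex of type $A$ that it
crosses, a directed geodesic determines a $G$--invariant label in
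$C\backslash A/C$, namely the relative position of the incoming and outgoing
edges. Along the axis of $a_1b$, read in either direction, the label is constant.
Along the axis of $a_1ba_2b$, read in either direction, consecutive labels differ.
So these elements are dissimilar, and $C$ is open by Theorem \ref{main} and
$(*)$.

Suppose next that some $a\in A$ fixes no point of $A/C$. Then the fixed tree of
$a$ is a single vertex. By Propositions \ref{complete} and \ref{treeword}, the
action is locally bounded, so again $C$ is open. Both arguments also apply to $B$.

(3) In the first two cases some element of $A$ fixes no point of $A/C$. In the
first case this is Jordan's theorem on finite transitive groups. In the second,
take any element outside the normal subgroup.

In the other two cases we may assume, by (2), that $A=C\cup CaC$ and
$B=C\cup CbC$ for some $a,b$. If $C$ is finite, we are in the first case. If $C$
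is infinite, it has the same cardinality as $G$. Finally, let $G$ be Polish and
$C$ analytic. The sets $(A\cup B)^n$ are analytic, have bounded orbits, and cover
$G$. One of them is non-meagre. By Pettis's theorem the action is locally bounded,
and $(*)$ applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lc}]
We begin with a standard observation.
\begin{enumerate}
\item[$(*)$] Let $\psi$ be a homomorphism with dense image from $G$ to a locally
compact group, which maps some neighbourhood of $e$ into a compact set. Then
$\psi$ is continuous modulo a compact normal subgroup.
\end{enumerate}
[Let $S=\bigcap_V\overline{\psi(V)}$, where $V$ ranges over the neighbourhoods of
$e$. This is a compact subgroup normalized by $\psi(G)$, so it is normal. By
compactness, every open set containing $S$ contains some $\overline{\psi(V)}$.]

Since $X$ is proper, $\Isom(X)$ is locally compact and acts properly. So (1)
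follows from Theorem \ref{main} and $(*)$.

For (2), we may assume that no two loxodromic elements of $G$ are dissimilar. As
in \cite{CF10}, this forces transitivity at infinity. Let $\Lambda$ be the limit
set, and $P$ the space of two-element subsets of $\Lambda$. Fix a loxodromic
$a\in G$, with fixed points $a^\pm$, and let $P_0$ be the $L$--orbit of
$\{a^+,a^-\}$.

Let $y\in G$ be loxodromic. By Proposition \ref{facts}(7), there are $r$ and
$x_m\in G$ with $y^ko\in N_r(x_mO_a)$ for $|k|\le m$. Multiplying $x_m$ on the
right by a power of $a$, we may assume $|x_m|\le r$. A subsequence of
$\varphi(x_m)$ then converges to some $x\in L$, and $O_y\subseteq N_r(xO_a)$. Thus
$\{y^+,y^-\}\in P_0$. Such pairs are dense in $P$, because $G$ has two independent
loxodromic elements \cite[\S8.2]{Gr87}.

Moreover, $P_0$ is closed in $P$. Indeed, if $x_m\in L$ and $x_m\{a^+,a^-\}$
converges in $P$, then the uniform quasi-geodesics $x_mO_a$ all meet a fixed
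bounded set. As before, we may assume that $x_m$ converges in $L$.

Hence $P_0=P$. Since $\Lambda$ has more than two points, $L$ is transitive on
$\Lambda$. The union of the geodesic lines with ends in $\Lambda$ is quasi-convex,
and $L$ acts on it properly and coboundedly. So $L$ is a hyperbolic locally
compact group with boundary $\Lambda$. It is non-amenable, as it contains a
discrete non-abelian free group.

We now use a theorem of Caprace, Cornulier, Monod and Tessera
\cite[Theorems D and 8.1]{CCMT15}. It states that a non-amenable hyperbolic
locally compact group $L$ which is transitive on its boundary has a compact normal
subgroup $W$ such that one of the following holds:
\begin{itemize}
\item $L/W$ is the group of all, or of all orientation preserving, isometries of
a rank one symmetric space of non-compact type;
\item $L/W$ is a non-trivial amalgam $K_1*_{K_0}K_2$ of two profinite groups over
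a common open subgroup.
\end{itemize}
In the first case we are done. In the second, $G$ acts on the locally finite
Bass--Serre tree of $L/W$. The action is transitive on edges, because the image of
$G$ is dense. So $G=A*_CB$, where $C$ is the preimage of $K_0$ and has finite
index greater than $1$ in $A$ and in $B$. By Theorem \ref{split}(3), $C$ is open.
Now apply $(*)$ to $G\to L/W$.
\end{proof}

\begin{conrem}
\begin{enumerate}
\item[(A)] Let $\sigma$ be a discontinuous automorphism of the field $\mathbb C$.
Let $\mathrm{SL}_2(\mathbb C)$ act on hyperbolic $3$--space by first applying
$\sigma$ to the matrix entries. This action has independent loxodromic elements.
It is not locally bounded, since $\sigma$ is unbounded near $0$. So ``dissimilar''
cannot be weakened to ``independent'' in Theorem \ref{main}, and the second
alternative in Theorem \ref{lc}(2) is needed.

\item[(B)] Dissimilarity is the unoriented form of the inequivalence which
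Bestvina and Fujiwara \cite{BF02} introduced in order to construct quasimorphisms;
see \cite{BF09,CF10} for CAT(0) spaces and buildings. By
\cite[Propositions 2 and 6]{BF02}, dissimilar pairs exist for every non-elementary
acylindrical action on a hyperbolic graph. Suppose $G$ acts through a homomorphism
$\varphi$ onto a group with such an action. By Theorem \ref{main}, there is $R$
such that any two points of the orbit of $o$ are moved at most $R$ by all elements
close enough to $e$. By acylindricity, $\varphi(V)$ is finite for some
neighbourhood $V$ of $e$. This is the situation studied in \cite{BC22}.

\item[(C)] Completeness enters only through Proposition \ref{complete}, which also
holds for locally compact Hausdorff groups. In its proof, take the $V_n$ compact,
with $f_n(e)$ in the interior of $V_n$ and $f_n(V_{n+1})\subseteq V_n$, and let
$b_0\in\bigcap_nF_{0,n}(V_n)$. So Theorems \ref{main} and \ref{lc} hold for these
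groups too.

\item[(D)] Two questions remain. Suppose $G=A*_CB$ is a non-trivial splitting of a
Polish group and $C$ is not open. We have shown that then no two hyperbolic
elements are dissimilar, and that every elliptic element has an unbounded fixed
tree. We do not know whether this can occur. We also do not know exactly which rank
one Lie groups are genuine exceptions in Theorem \ref{lc}(2), for instance whether
$\mathrm{PSL}_2(\mathbb R)$ is one.
\end{enumerate}
\end{conrem}

\end{document}
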